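# Spectra and pseudospectra of the hopping sign model: a short proof without limit operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandler-Wilde, Chonchaiya and Lindner proved that all pseudo-ergodic tridiagonal sign matrices, semi-infinite or bi-infinite, have the same spectrum, essential spectrum and $\ell^p$ pseudospectra. They also proved that the pseudospectra of the finite sections converge to these pseudospectra. Their proof rests on the Fredholm theory of band operators and their limit operators. We give a short, self-contained proof that treats the line, the half-line and all $p\in[1,\infty]$ together. Beyond basic functional analysis, it uses only the Riesz–Thorin inequality for finite matrices.

## 1. The theorem

Let $I\subset\mathbb Z$ be a nonempty interval, finite or infinite. A *sign matrix* on $I$ is a matrix $A=(a_{jk})_{j,k\in I}$ with $a_{jk}=\pm1$ if $|j-k|=1$ and $a_{jk}=0$ otherwise. Random sign matrices form the hopping model of Feinberg and Zee [9].

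The *word* of $A$ is the sequence of products $a_{k,k+1}a_{k+1,k}$. We call $A$ *pseudo-ergodic* if its word contains every finite string of signs. If the letters of an infinite word are independent, identically distributed and nonconstant, this holds almost surely.

In the notation of [1], $A^{b,c}$ is the sign matrix on $\mathbb Z$ with subdiagonal $b$ and superdiagonal $c$, so its word is $bc$. Further, $A^b=A^{b,1}$, and $A_+^{b,c}$, $A_+^b$ are the analogues on $\mathbb N$.

For a finite interval $J\subset I$, let $A_J=(a_{jk})_{j,k\in J}$. We write $J_n\to I$ if each point of $I$ lies in $J_n$ for all large $n$.

For an operator $T$ on $\ell^p(I)$, put $\mu_p(T)=1/\|T^{-1}\|_p$, with $\mu_p(T)=0$ if $T$ is not invertible. Thus
$$
\|Tx\|_p\ge\mu_p(T)\|x\|_p, \tag{1}
$$
with equality for some $x\ne0$ if $I$ is finite. The $\varepsilon$-pseudospectrum is
$$
\operatorname{spec}^p_\varepsilon A=\{\lambda:\mu_p(A-\lambda)<\varepsilon\}.
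$$
The essential spectrum $\operatorname{spec}_{\rm ess}A$ is the set of $\lambda$ for which $A-\lambda$ is not Fredholm. As in [1], define
$$
\Sigma=\{\lambda: A^cx=\lambda x\text{ for some }c\in\{\pm1\}^{\mathbb Z}\text{ and some bounded }x\neq0\},
$$
$$
\Sigma^p_\varepsilon=\bigcup_{c\in\{\pm1\}^{\mathbb Z}}\operatorname{spec}^p_\varepsilon A^c .
$$

**Theorem.** *Let $1\le p\le\infty$, $1/p+1/q=1$ and $\varepsilon>0$. All matrices act on $\ell^p$.*

**(a)** *Every pseudo-ergodic sign matrix $A$, semi-infinite or bi-infinite, satisfies*
$$
\operatorname{spec}A=\operatorname{spec}_{\rm ess}A=\Sigma,\qquad \operatorname{spec}^p_\varepsilon A=\Sigma^p_\varepsilon .
$$

**(b)** *$\Sigma^p_\varepsilon=\Sigma^q_\varepsilon$, and $\Sigma^r_\varepsilon\subset\Sigma^p_\varepsilon$ if $p\le r\le2$.*

**(c)** *Every sign matrix $A$, finite or infinite, satisfies $\operatorname{spec}A\subset\Sigma$ and $\operatorname{spec}^p_\varepsilon A\subset\Sigma^p_\varepsilon$.*

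**(d)** *If $A$ is pseudo-ergodic on $I$ and $J_n\to I$, then $\operatorname{spec}^p_\varepsilon A_{J_n}\to\Sigma^p_\varepsilon$ in Hausdorff distance.*

Parts (a) and (b) are the main theorem of [1], Theorem 3.6, at full strength. Parts (c) and (d) contain its Corollaries 4.3 and 4.5.

## 2. Earlier proofs, and what is new

Davies [8] introduced pseudo-ergodicity and identified the spectrum and the $\ell^2$ pseudospectra of a bi-infinite pseudo-ergodic operator as unions over all coefficient sequences.

The theorem above is due to Chandler-Wilde, Chonchaiya and Lindner [1]. Its hardest step passes from the absence of bounded eigenvectors to invertibility on every $\ell^p$. For this, [1] quotes a theorem of Chandler-Wilde and Lindner [4, 5]: the essential spectrum of a band operator on $\ell^p(\mathbb Z)$ is the union of the $\ell^\infty$ point spectra of its limit operators. See [11, 12] for later developments of that theory.

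Chandler-Wilde and Davies [3] treat a more general hopping model, using index theory for the half-line. Chandler-Wilde and Lindner [6] compare finite, semi-infinite and bi-infinite matrices for general pseudo-ergodic Jacobi operators, using limit operators, a gluing construction and a Coburn lemma. Every earlier proof of the theorem that I know uses limit operator theory.

**What is new is the proof**, which has two organising ideas.

1. *Minimise over the signs first.* Each row chooses its signs independently. So the whole family of matrices can be replaced by one nonlinear map, the *defect*, which commutes with shifts and reflections.
2. *Invert the finite matrices first.* In [1], bounds for finite matrices are deduced from the invertibility of infinite ones. We go the other way. For finite matrices injectivity implies invertibility, and the infinite inverses are entrywise limits of the finite ones.

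This replaces the following parts of the original argument.

| Task | In [1] | Here |
|---|---|---|
| From no bounded eigenvector to invertibility | Theorem 2.1, quoted from [4, 5] | Two pointwise limits |
| Independence of $p$ of the spectrum and essential spectrum | Quoted theory of band operators | A by-product |
| The half-line | Lemma 2.8, Theorem 2.9, Lemma 3.5 | No separate argument |
| Finite sections | Theorems 4.2 and 4.4, each with a separate case $p=\infty$ | The lemmas that prove (a), with no cases |

Several ingredients are borrowed. The sign changes and the repeated reflection of a vector come from [1]. Planting test vectors in a pseudo-ergodic operator is Davies's idea [8]. Exponential damping, moving a maximum to the origin, and taking limits of inverses of finite sections are classical devices. Each is proved below in the form needed.

## 3. The proof

Fix $\lambda\in\mathbb C$ and put
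$$
m_p=m_p(\lambda)=\inf\{\mu_p(F-\lambda): F\text{ a finite sign matrix}\}.
$$
We show that $m_p$ vanishes exactly on $\Sigma$, and that $\mu_p(A-\lambda)\ge m_p$ for every sign matrix $A$, with equality if $A$ is pseudo-ergodic.

### Sign changes

Two sign matrices $A,B$ on $I$ with the same word satisfy $B=DAD$ for some $D=\operatorname{diag}(s_k)$ with $s_k=\pm1$. Indeed, choose the $s_k$ recursively so that $s_ks_{k+1}a_{k,k+1}=b_{k,k+1}$. The subdiagonals then agree because the words do. The matrix $D=D^{-1}$ is an isometry of every $\ell^p$.

A finite sign matrix $F$ has the same word as its transpose, so
$$
\mu_p(F-\lambda)=\mu_p(F^{\mathsf T}-\lambda)=\mu_q(F-\lambda).
$$
The Riesz–Thorin inequality gives $\|G\|_r\le\max(\|G\|_p,\|G\|_q)$ for any finite matrix $G$ and any $r$ between $p$ and $q$. Applying it to $(F-\lambda)^{-1}$, when this exists, we get
$$
m_p=m_q\le m_r\qquad\text{for $r$ between $p$ and $q$.} \tag{2}
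$$
In particular, $m_\infty\le m_r$ for every $r$.

### The defect

For $x:\mathbb Z\to\mathbb C$ define
$$
\delta(x)_k=\min\,\lvert\pm x_{k-1}\pm x_{k+1}-\lambda x_k\rvert,
$$
where the minimum is over the four choices of signs. Since the rows of a sign matrix can be chosen independently, we have:

> **(D)** Let $x$ vanish outside $I$. Every sign matrix $A$ on $I$ satisfies $|((A-\lambda)x)_k|\ge\delta(x)_k$ for all $k\in I$. Some sign matrix on $I$ gives equality for all $k\in I$.

By (D) and a sign change, $\lambda\in\Sigma$ if and only if $\delta(x)=0$ for some bounded $x\ne0$.

For any sequence $w$, using the signs that are optimal for $x$ gives
$$
\delta(wx)_k\le|w_k|\,\delta(x)_k+\sum_{\pm}|w_{k\pm1}-w_k|\,|x_{k\pm1}|. \tag{3}
$$

Put
$$
d_p=\inf\{\|\delta(x)\|_p: x\text{ finitely supported},\ \|x\|_p=1\}.
$$
Since $\|\delta(x)-\delta(y)\|_p\le(2+|\lambda|)\|x-y\|_p$, truncation shows that $\|\delta(x)\|_p\ge d_p\|x\|_p$ for all $x\in\ell^1$.

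**Lemma 1.** *Let $x\ne0$ be bounded and let $\gamma\ge0$. Suppose that $\mathbb Z$ is partitioned into intervals $K$ of length $N$, each satisfying $\|\delta(x)\|_{\ell^p(K)}\le\gamma\|x\|_{\ell^p(K)}$. Then $d_p\le\gamma$.*

*Proof.* Let $w_k=\rho^{-|k|}$ with $\rho>1$, so that $0\neq wx\in\ell^1$. On each $K$ the weight varies by a factor of at most $\rho^N$. Also $|w_{k\pm1}-w_k|\le(\rho-1)w_{k\pm1}$. By (3),
$$
d_p\|wx\|_p\le\|\delta(wx)\|_p\le\bigl(\gamma\rho^N+2(\rho-1)\bigr)\|wx\|_p .
$$
Divide by $\|wx\|_p$ and let $\rho\downarrow1$. ∎

**Lemma 2.** *We have $d_p=m_p$. This number is zero if and only if $\lambda\in\Sigma$.*

*Proof.* Applying (D) and (1) on a finite interval containing the support of $x$ gives $m_p\le d_p$.

Conversely, let $F$ be an $n\times n$ sign matrix and let $\gamma=\mu_p(F-\lambda)$. Choose $u\ne0$ with $\|(F-\lambda)u\|_p=\gamma\|u\|_p$, and form the periodic sequence
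$$
x=(\dots,\,0,\,u_1,\dots,u_n,\,0,\,u_n,\dots,u_1,\,0,\,u_1,\dots,u_n,\,0,\dots). \tag{4}
$$
Each inserted zero has two equal neighbours, so the defect vanishes there. On each copy of $u$, the defect has $p$-norm at most $\gamma\|u\|_p$, by (D). The same holds on the reversed copies, since $\delta$ commutes with reflection. Lemma 1 with $N=n+1$ gives $d_p\le\gamma$. Hence $d_p=m_p$.

If $\lambda\in\Sigma$, then Lemma 1 with $\gamma=0$ gives $d_p=0$.

If $m_p=0$, then $d_\infty=m_\infty=0$ by (2). So there are finitely supported $x^{(i)}$ with $\|x^{(i)}\|_\infty=1$ and $\|\delta(x^{(i)})\|_\infty\to0$. Shift them so that $|x^{(i)}_0|=1$. A subsequence converges pointwise to a bounded $x$ with $|x_0|=1$ and $\delta(x)=0$. Thus $\lambda\in\Sigma$. ∎

### Infinite matrices

**Lemma 3.** *Every sign matrix $A$ satisfies $\mu_p(A-\lambda)\ge m_p$.*

*Proof.* Assume $m_p>0$, put $T=A-\lambda$, and choose $J_n\to I$. Let $G_n$ be $(A_{J_n}-\lambda)^{-1}$, extended by zeros to a matrix on $I$. Then $\|G_n\|_p\le1/m_p$, so every row of $G_n$ has $q$-norm at most $1/m_p$. A subsequence therefore converges entrywise to a matrix $G$.

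By Fatou's lemma the rows of $G$ lie in $\ell^q$, so $Gx$ is given by absolutely convergent sums for $x\in\ell^p$. Fatou's lemma also gives $\|Gx\|_p\le\|x\|_p/m_p$, first for finitely supported $x$ and then, by truncation, for all $x\in\ell^p$.

For $j,k\in J_n$, the $(j,k)$ entries of $TG_n$ and $G_nT$ are those of the identity matrix. Each is a sum of at most three terms, so in the limit $TG$ and $GT$ are the identity matrix. By absolute convergence, $T(Gx)=G(Tx)=x$ for all $x\in\ell^p$. ∎

**Lemma 4.** *If $A$ is pseudo-ergodic on $I$, there are unit vectors $y^{(i)}\in\ell^p(I)$, with finite and pairwise disjoint supports, such that $\|(A-\lambda)y^{(i)}\|_p\to m_p$.*

*Proof.* Let $x$ be a finitely supported unit vector. Take a finite interval $K$ containing the support of $x$ and all neighbouring points. By (D), some sign matrix $F$ on $K$ has $\|(F-\lambda)x\|_p=\|\delta(x)\|_p$.

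The word of $F$ occurs infinitely often in the word of $A$, because all its repetitions occur. At each occurrence, a shift and a sign change turn $F$ into a section $A_{K+h}$ and turn $x$ into a unit vector $y$. Since $y$ vanishes at both ends of $K+h$, the vector $(A-\lambda)y$ is supported in $K+h$. Hence
$$
\|(A-\lambda)y\|_p=\|\delta(x)\|_p.
$$
Apply this to a minimising sequence for $d_p=m_p$, each time choosing $K+h$ disjoint from the intervals already used. ∎

### Proof of the Theorem

If $A$ is pseudo-ergodic, then Lemmas 3 and 4, with (1), give
$$
\mu_p(A-\lambda)=m_p(\lambda)\qquad(\lambda\in\mathbb C). \tag{5}
$$
Some $A^c$ is pseudo-ergodic, as one sees by concatenating all finite strings. So Lemmas 2 and 3 and (5) give
$$
\Sigma=\{\lambda:m_p(\lambda)=0\},\qquad \Sigma^p_\varepsilon=\{\lambda:m_p(\lambda)<\varepsilon\}.
$$
Now (b) follows from (2), and (c) from Lemma 3. Equation (5) gives all of (a) except the inclusion $\Sigma\subset\operatorname{spec}_{\rm ess}A$.

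For that inclusion, let $\lambda\in\Sigma$, so that $(A-\lambda)y^{(i)}\to0$ in Lemma 4. Suppose $A-\lambda$ is Fredholm. Its range is closed, so the distance from $y^{(i)}$ to its kernel tends to zero. The kernel is finite-dimensional, so $(y^{(i)})$ has a convergent subsequence. This is impossible, because disjointly supported unit vectors are at distance at least $1$ from each other.

For (d), fix any $\lambda$ and take the vectors of Lemma 4. For each $i$, the interval $J_n$ eventually contains the support of $y^{(i)}$, and then
$$
m_p\le\mu_p(A_{J_n}-\lambda)\le\|(A-\lambda)y^{(i)}\|_p .
$$
Hence $\mu_p(A_{J_n}-\lambda)\to m_p(\lambda)$. So each point of $\Sigma^p_\varepsilon$ lies in $\operatorname{spec}^p_\varepsilon A_{J_n}$ for all large $n$.

The set $\Sigma^p_\varepsilon$ is bounded, since $m_p(\lambda)\ge|\lambda|-2$. For every $\eta>0$ it therefore contains a finite $\eta$-net, and this net lies in $\operatorname{spec}^p_\varepsilon A_{J_n}$ for all large $n$. Together with (c), this proves (d). ∎

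## 4. The companion results of [1]

The proof of the Theorem is complete. For completeness we also derive the results of [1] on periodic spectra, numerical ranges and inclusion sets, so that these too are independent of limit operator theory. The arguments in this section adapt those of [1, 2], and no novelty is claimed for them.

### Periodic spectra ([1, Theorem 4.1])

Let $\lambda$ be an eigenvalue of an $n\times n$ sign matrix. Then the sequence (4) has period $2n+2$ and defect zero, so the signs in (D) can be chosen with the same period. After a sign change, $\lambda$ is an $\ell^\infty$ eigenvalue of some $A^c$ with $c$ of period $2n+2$. In the notation of [1], this says $\sigma_n\subset\pi_{2n+2}\subset\Sigma$.

### Numerical ranges ([1, Lemma 3.1 and Theorem 5.1])

Let $W(A)=\{(Ax,x):\|x\|_2=1\}$ and $\Delta=\{z:|\operatorname{Re}z|+|\operatorname{Im}z|<2\}$.

*Every sign matrix has $W(A)\subset\Delta$. If $A$ is pseudo-ergodic and $J_n\to I$, then $W(A_{J_n})\to W(A)=\Delta$.*

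Let $x$ be a unit vector, extended by zero to $\mathbb Z$. Then $(Ax,x)$ is a sum of terms $\pm z_k\pm\bar z_k$, where $z_k=x_{k+1}\bar x_k$. Each term is real or purely imaginary, so
$$
|\operatorname{Re}(Ax,x)|+|\operatorname{Im}(Ax,x)|\le2\sum_k|z_k|=2-\sum_k(|x_{k+1}|-|x_k|)^2<2 .
$$

Conversely, let $\omega^4=1$. Test the $N\times N$ sign matrix with superdiagonal $1$ and subdiagonal $\omega^2$ on $x_k=\omega^k/\sqrt N$. The value is $2\omega(1-1/N)$. For large $n$, these matrices occur in $A_{J_n}$ up to a sign change. Numerical ranges are convex, so
$$
(1-1/N)\Delta\subset W(A_{J_n})\subset W(A)\subset\Delta .
$$
Since $N$ is arbitrary, the claim follows. With the Theorem, this gives every assertion of [1, Theorem 5.1] on random sign matrices.

### Inclusion sets ([1, Theorem 4.9])

Let $S_n(\lambda)$ be the minimum of $\mu_2(F-\lambda)$ over all $n\times n$ sign matrices $F$, and let $\sigma^2_{n,\eta}=\{S_n<\eta\}$. As in [1], put $\varepsilon_n=4\sin\theta$, where $\theta\in\bigl(\frac{\pi}{2n+6},\frac{\pi}{2n+4}\bigr]$ solves $2\cos((n+1)\theta)=\cos((n-1)\theta)$. We claim that
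$$
m_2\le S_n\le m_2+\varepsilon_n. \tag{6}
$$

The first inequality holds by definition. For the second, let $v_i=\cos((2i-n-1)\theta)$. Then
$$
2v_i-v_{i-1}-v_{i+1}=4\sin^2\!\theta\;v_i,\qquad v_0=v_{n+1}=\tfrac12v_1=\tfrac12v_n.
$$
Let $w_i=v_i$ for $1\le i\le n$ and $w_i=0$ otherwise. Multiplying the recurrence by $v_i$ and summing gives
$$
4\sin^2\!\theta\,\|w\|_2^2=v_1^2+\sum_{i=1}^{n-1}(v_{i+1}-v_i)^2=\sum_{i=1}^n(w_{i\pm1}-w_i)^2
$$
for either choice of sign.

Let $x$ be a finitely supported unit vector. Put $x^j_k=w_{k-j}x_k$ and $K_j=\{j+1,\dots,j+n\}$. By (D) and (1),
$$
S_n\|x^j\|_2\le\|\delta(x^j)\|_{\ell^2(K_j)}.
$$
Insert (3) and use the triangle inequality in $\ell^2$ over all pairs $(j,k)$ with $k\in K_j$. This gives
$$
S_n\|w\|_2\le\|w\|_2\,\|\delta(x)\|_2+4\sin\theta\,\|w\|_2 ,
$$
and (6) follows from Lemma 2. Consequently
$$
\sigma^2_{n,\varepsilon}\subset\Sigma^2_\varepsilon\subset\sigma^2_{n,\varepsilon+\varepsilon_n}\subset\Sigma^2_{\varepsilon+\varepsilon_n},
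\qquad
\Sigma\subset\{S_n\le\varepsilon_n\}\subset\{m_2\le\varepsilon_n\}. \tag{7}
$$

To pass to closures we use a known fact [7, 10]: for a bounded operator $B$ on $\ell^2(I)$, the closure of $\operatorname{spec}^2_\varepsilon B$ is $\{\lambda:\mu_2(B-\lambda)\le\varepsilon\}$. Here is the standard argument. Otherwise there is a $\lambda$ such that $R=(B-\lambda)^{-1}$ has norm $1/\varepsilon$, while $\|(B-z)^{-1}\|_2\le1/\varepsilon$ for $z$ near $\lambda$. Apply Parseval's identity to $(B-z)^{-1}x=\sum_{j\ge0}(z-\lambda)^jR^{j+1}x$ on a small circle $|z-\lambda|=t$. For all unit vectors $x$ it gives
$$
\|Rx\|_2^2+t^2\|R^2x\|_2^2\le\|R\|_2^2.
$$
This is impossible, since $R^2$ is bounded below.

Thus $\{S_n\le\varepsilon_n\}=\overline{\sigma^2_{n,\varepsilon_n}}$ and, by (5), $\{m_2\le\varepsilon\}=\overline{\Sigma^2_\varepsilon}$. The function $m_2$ is $1$-Lipschitz and tends to infinity with $|\lambda|$. So, for each $\alpha\ge0$, the compact sets $\{m_2\le\alpha+\eta\}$ converge in Hausdorff distance to $\{m_2\le\alpha\}$ as $\eta\downarrow0$. Since $\varepsilon_n\to0$, (7) yields
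$$
\overline{\sigma^2_{n,\varepsilon_n}}\to\Sigma,\qquad \sigma^2_{n,\varepsilon+\varepsilon_n}\to\Sigma^2_\varepsilon .
$$
Finally, $S_n\to m_2$ by (6), so the net argument used for (d) gives $\sigma^2_{n,\varepsilon}\to\Sigma^2_\varepsilon$.
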